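# The Conduché theorem for enriched, higher and generalized categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the exponentiable functors between categories enriched in any presentably monoidal category or ∞-category. We deduce a Conduché theorem for strict $n$-categories and for $(\infty,n)$-categories, for every $n\le\omega$. It determines which slices of $\mathrm{Cat}_n$ are cartesian closed. It also shows that for $n\ge2$ no flagged $(\infty,n)$-category classifies the exponentiable functors, which answers a question of Ayala and Francis for this class. Finally, we characterize the exponentiable functors of $T$-multicategories for every cartesian monad $T$ on a topos. The decomposition criterion of Thompson and Carlson for virtual double categories is the case of the free category monad.

## 1. Introduction

A morphism $p:E\to B$ in a finitely complete category or ∞-category $\mathcal C$ is *exponentiable* if
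$$p^*=-\times_BE:\mathcal C_{/B}\to\mathcal C$$
has a right adjoint. Equivalently, $p$ is an exponentiable object of $\mathcal C_{/B}$. For presentable $\mathcal C$, this means that $p^*$ preserves colimits.

### 1.1 Previous results

* **Categories.** Giraud [Gi] and Conduché [Co] showed that a functor is exponentiable exactly when it lifts factorizations essentially uniquely. The version for ∞-categories is due to Lurie [HA, B.3] and Ayala, Francis and Rozenblyum [AFR].
* **Multicategories and their relatives.** Pisani [Pi] treated multicategories. Thompson and Carlson [TC] treated virtual double categories and their functors, settling a conjecture of Arkor (see also [Ar]). Blom, Loubaton and Ruit [BLR] gave an ∞-categorical criterion that is sufficient over any algebraic pattern and necessary over "robust" patterns.
* **Enriched categories.** Clementino, Hofmann and Stubbe [CH, CHS] solved the order-theoretic case, where the base is a quantale or a quantaloid.
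* **Dimension $n\ge2$.** Several classes of functors are known to be exponentiable: functors to a walking cell [BS], discrete Conduché functors [Lo], and various fibrations [Lo, AHM]. See also [GHe, §4.7]. We know of no earlier Conduché-type characterization, even for strict 2-categories.

Ayala and Francis proved that the exponentiable functors of ∞-categories are classified by a flagged ∞-category. They asked what the $(\infty,n)$-categorical counterparts of these functors are, and whether a flagged $(\infty,n)$-category classifies them [AF1, Introduction].

### 1.2 New results

We work in two settings.

* *Strict:* $\mathcal V$ is a locally presentable monoidal category, and $\mathrm{Cat}(\mathcal V)$ is the ordinary category of small $\mathcal V$-categories.
* *Weak:* $\mathcal V$ is a presentable monoidal ∞-category, and $\mathrm{Cat}(\mathcal V)$ is the ∞-category of complete $\mathcal V$-enriched ∞-categories [GH].

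In both settings, $\otimes$ preserves colimits in each variable. It need not be symmetric or cartesian. We write composition in diagrammatic order.

Let $p:E\to B$ be a $\mathcal V$-functor. Let $\mathbb 1$ be the $\mathcal V$-category with one object whose hom is the monoidal unit. The *fibre* $E_b$ is the pullback of $p$ along $b:\mathbb 1\to B$. A map $u:U\to B(a,b)$ in $\mathcal V$ determines an $(E_a,E_b)$-bimodule
$$E_u(e,e')=U\times_{B(a,b)}E(e,e').$$
Given also $w:W\to B(b,c)$, let $u\cdot w:U\otimes W\to B(a,c)$ be their composite. Composition in $E$ induces
$$\lambda_{u,w}:\int^{e'\in E_b}E_u(e,e')\otimes E_w(e',e'')\longrightarrow E_{u\cdot w}(e,e'').$$
The coend is the relative tensor product $E_u\otimes_{E_b}E_w$. In the weak setting it is the realization of the bar construction.

**Theorem A.** *In either setting, $p$ is exponentiable in $\mathrm{Cat}(\mathcal V)$ if and only if:*

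* **(C1)** *every $p_{e,e'}:E(e,e')\to B(pe,pe')$ is exponentiable in $\mathcal V$;*
* **(C2)** *every $\lambda_{u,w}$ is invertible.*

For $0\le n\le\omega$, let $\mathrm{Cat}_n$ denote either the category of strict $n$-categories or the ∞-category of $(\infty,n)$-categories. By $(\infty,\omega)$-categories we mean complete Segal $\Theta$-spaces. Let $D_i$ be the walking $i$-cell. The *iterated homs* of $p$ are $p$ itself and the iterated homs of the functors $p_{e,e'}$.

**Theorem B.** *For $1\le n\le\omega$ and $p:E\to B$ in $\mathrm{Cat}_n$, the following are equivalent.*

1. *$p$ is exponentiable.*
2. *For every pair of cells of $B$ composable along a $k$-cell, given by a map $D_i\sqcup_{D_k}D_j\to B$ with $k<i,j$, the functor $p^*$ preserves this pushout.*
3. *For every iterated hom of $p$, the map $\lambda_{u,w}$ is invertible whenever $U$ and $W$ are walking cells.*

Iterated homs that lie in $\mathrm{Cat}_0$ impose no condition. For $n=1$, condition 3 is Conduché's condition.

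**Theorem C.**

1. *For $n\geq1$, the slice $(\mathrm{Cat}_n)_{/B}$ is cartesian closed if and only if the following holds for all $k\ge1$: whenever two $k$-cells of $B$ are composable along a $(k-1)$-cell, one of them is invertible. In the strict setting, read "an identity" for "invertible".*
2. *For $2\le n<\omega$, no flagged $(\infty,n)$-category classifies the exponentiable functors of $(\infty,n)$-categories.*
3. *It is undecidable whether a 2-functor between finite strict 2-categories is exponentiable, even when its codomain is the ordinal $[2]$.*

Conduché's condition is decidable for finite categories. Part 3 shows that the coends in Theorem B cannot be replaced by any such finitely checkable lifting condition.

Now let $T$ be a cartesian monad. A $T$-category, or $T$-multicategory, $E$ has an underlying span $TE_0\leftarrow E_1\to E_0$. Its object of composable pairs is $E\otimes E=TE_1\times_{TE_0}E_1$ [Bu, Le].

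**Theorem D.** *Let $\mathcal X$ be an elementary topos, or more generally an extensive locally cartesian closed category with finite limits and coequalizers. Let $T$ be any cartesian monad on $\mathcal X$, and let $p:E\to B$ be a $T$-functor. Let $K\subseteq E$ consist of the arrows lying over identities. Then $p$ is exponentiable if and only if*
$$E\otimes K\otimes E\rightrightarrows E\otimes E\longrightarrow(B\otimes B)\times_{B_1}E_1\tag{$*$}$$
*is a coequalizer in $\mathcal X$. The parallel maps compose the middle factor with its two neighbours.*

No finiteness or robustness hypothesis is placed on $T$. Theorem D is 1-categorical, so it does not contain the ∞-categorical results of [BLR]. We also do not treat the lax variants that the question of Ayala and Francis allows.

**Method.** We use the idea, due to Bénabou and Street [St], that exponentiability says that a lax functor into bimodules is strong. Niefield [Ni] gave a double-categorical version. The shape of (C1) and (C2) follows [CHS]. Our lax functor is defined on all matrices, or all $T$-spans, over $B$. This turns the relevant colimits into free algebras, which can be computed.

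## 2. Enriched categories

We work in the weak setting. Everything before §2.4 also holds in the strict setting, with the same proofs: take $\mathcal A=\mathrm{Cat}(\mathcal V)$ and $L=\mathrm{id}$, and read "set" for "space". Lemma 2.1 is then trivial.

### 2.1 Background

Let $\mathcal A$ be the ∞-category of categorical algebras in $\mathcal V$. These are enriched categories with a space of objects and no completeness condition. Fibres $E_b$ are formed in $\mathcal A$. We use the following standard results.

**(F1)** [GH, §§4–5]. The ∞-category $\mathcal A$ is presentable, and its limits are computed on object spaces and hom-objects. The functor $\mathrm{ob}$ to spaces preserves colimits and is a cartesian fibration. Its cartesian maps are the fully faithful functors, and we write $C|X$ for the restriction of $C$ along $X\to\mathrm{ob}\,C$.

Let $\mathbb E$ be the walking equivalence. Then $C$ is complete when the source map $\mathrm{Map}(\mathbb E,C)\to\mathrm{ob}\,C$ is invertible. Completion $L:\mathcal A\to\mathrm{Cat}(\mathcal V)$ is an accessible localization. It inverts exactly the *DK-equivalences*, that is, the fully faithful and essentially surjective functors.

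**(F2)** [Hi, Ma, Ha]. The fibre of $\mathcal A$ over $X$ is $\mathrm{Alg}(\mathrm{Mat}_X)$. Here $\mathrm{Mat}_X=\mathrm{Fun}(X\times X,\mathcal V)$ is presentably monoidal under
$$(G\otimes H)(x,z)=\mathrm{colim}_{y\in X}\,G(x,y)\otimes H(y,z).$$
Restriction of matrices along a map of spaces is lax monoidal, and it induces restriction of algebras.

**(F3)** [HA, §§2.2.2, 3.2.3, 3.4, 4.1.1, 4.4, 7.3.2]. Let $K$ be an algebra in a presentably monoidal ∞-category $\mathcal N$.

* Both $\mathcal N_{/K}$ and $(\mathrm{Bimod}_K(\mathcal N),\otimes_K)$ are presentably monoidal, with colimits computed in $\mathcal N$. Their ∞-categories of algebras are $\mathrm{Alg}(\mathcal N)_{/K}$ and $\mathrm{Alg}(\mathcal N)_{K/}$ respectively.
* The free algebra on $G$ is $FG=\coprod_{m\ge0}G^{\otimes m}$. Every algebra is a geometric realization of free algebras, and such realizations are computed in $\mathcal N$.
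* A lax monoidal functor $\Phi$ into $\mathcal N$ lifts to a unit-preserving lax monoidal functor into $\mathrm{Bimod}_{\Phi1}(\mathcal N)$.
* A colimit-preserving monoidal functor between presentably monoidal ∞-categories has a lax monoidal right adjoint. The adjunction lifts to algebras.

We need two consequences.

**(F4)** *The inclusion of a fibre into $\mathcal A$ preserves weakly contractible colimits.*

Indeed, let $(A_i)$ be a weakly contractible diagram over $X$. The fibres of $\mathrm{Map}(A_i,C)\to\mathrm{Map}(X,\mathrm{ob}\,C)$ are the spaces of algebra maps $A_i\to C|X$. Taking the limit over $i$ leaves the base unchanged.

**(F5)** *Coproducts in $\mathcal A$ are disjoint unions, with hom $\varnothing$ between different summands.*

A functor $FG\to C$ is a map $X\to\mathrm{ob}\,C$ together with a map of matrices $G\to C|X$. So a coproduct of free algebras is free on the block diagonal matrix, and the formula for $F$ gives the claim for free algebras. The general case follows by taking geometric realizations.

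### 2.2 Reductions

Fix $p:E\to B$ with $E$ and $B$ complete. A diagram $(A_i)$ in $\mathcal A_{/B}$ has a *comparison map* in $\mathcal A$,
$$\gamma:\mathrm{colim}\,p^*A_i\to p^*\,\mathrm{colim}\,A_i .$$
It is invertible on object spaces, because colimits of spaces are stable under pullback.

**Lemma 2.1.** *The functor $p^*:\mathrm{Cat}(\mathcal V)_{/B}\to\mathrm{Cat}(\mathcal V)$ preserves the colimit of $(LA_i)$ if and only if $\gamma$ is invertible.*

*Proof.* We first show that $p^*$ preserves a DK-equivalence $g:A\to A'$ over $B$. Clearly $p^*g$ is fully faithful. Since $E$ and $B$ are complete,
$$\mathrm{Map}(\mathbb E,p^*A')\simeq\mathrm{Map}(\mathbb E,A')\times_{\mathrm{ob}\,B}\mathrm{ob}\,E.$$
Let $(a',e)$ be an object of $p^*A'$, and choose an equivalence $a'\simeq ga$. By the formula, it lifts to an equivalence starting at $(a',e)$. The other end lies over $ga$, so it is in the image of $p^*g$.

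Since $p^*LA$ is complete, it follows that $p^*LA\simeq Lp^*A$. Hence the comparison map of $(LA_i)$ in $\mathrm{Cat}(\mathcal V)$ is $L\gamma$. Finally, a DK-equivalence that is invertible on object spaces is invertible. ∎

Let **(C0)** be the condition that $E_u=\varnothing$ whenever $U=\varnothing$. It follows from (C1).

**Lemma 2.2.** *The map $\gamma$ is invertible for all coproducts if and only if* (C0) *holds.*

*Proof.* By (F5), $\gamma$ is invertible on homs within a summand. Between different summands it is the map $\varnothing\to\varnothing\times_{B(a,b)}E(e,e')$. Every such map occurs for some $\mathbb 1\sqcup\mathbb 1\to B$. ∎

**Padding.** Consider a span $A_1\leftarrow A_0\to A_2$ and maps $Z_i\to A_i$ for $i=1,2$. The span
$$A_1\sqcup Z_2\longleftarrow Z_1\sqcup A_0\sqcup Z_2\longrightarrow Z_1\sqcup A_2$$
has the same cocones as the original, and so the same pushout. Under (C0), Lemma 2.2 shows that $p^*$ commutes with this operation. Thus padding does not change $\gamma$.

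### 2.3 Pullback as a lax monoidal functor

Let $S$ be a *set* with a map $f:S\to\mathrm{ob}\,B$. Put
$$\mathcal M_S=(\mathrm{Mat}_S)_{/B|S},\qquad S'=S\times_{\mathrm{ob}\,B}\mathrm{ob}\,E=\coprod_{s\in S}\mathrm{ob}\,E_{fs}.$$
The algebras in $\mathcal M_S$ are the objects of $\mathcal A_{/B}$ whose map on objects is $f$. Define
$$\Phi:\mathcal M_S\to\mathrm{Mat}_{S'},\qquad \Phi G=(G|S')\times_{B|S'}(E|S').$$

This functor is a composite of three lax monoidal functors. The first is restriction. The second is pullback along the algebra map $E|S'\to B|S'$, which is right adjoint to a monoidal functor. The third forgets the map to $E|S'$. So $\Phi$ is lax monoidal, and on algebras it induces $p^*$.

Put $K=\Phi1$. By (F3), we regard $\Phi$ as a unit-preserving lax monoidal functor into $K$-bimodules, with structure maps
$$\ell_{G,H}:\Phi G\otimes_K\Phi H\to\Phi(G\otimes H).$$

The $(s,t)$-block of $\Phi G$ is $E_{G(s,t)}$. Write $u_{st}$ for the matrix with entry $u$ at $(s,t)$ and $\varnothing$ elsewhere. Assume (C0). Then $K$ is block diagonal with blocks $E_{fs}$, and $\Phi u_{st}$ is the bimodule $E_u$ placed in block $(s,t)$. Writing out the bar construction block by block gives the following.

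> **(†)** For $G=u_{st}$ and $H=w_{t'r}$, both sides of $\ell_{G,H}$ are $\varnothing$ if $t\neq t'$. If $t=t'$, then $\ell_{G,H}$ is $\lambda_{u,w}$ placed in block $(s,r)$.

For $u:U\to B(a,b)$, let $\Sigma u\in\mathcal A_{/B}$ be the free algebra $Fu_{01}$ on $S=\{0,1\}$. Its underlying $\mathcal V$-category $\Sigma U$ has hom $U$ from $0$ to $1$.

**Lemma 2.3.** *Assume* (C0).

(a) *Let $u=\mathrm{colim}\,u_i$ be a weakly contractible colimit in $\mathcal V_{/B(a,b)}$. Then $\Sigma u=\mathrm{colim}\,\Sigma u_i$. The comparison map of $(\Sigma u_i)$ is invertible if and only if $\mathrm{colim}\,E_{u_i}\to E_u$ is invertible.*

(b) *For composable $u$ and $w$, the comparison map of the span $\Sigma u\leftarrow\mathbb 1\to\Sigma w$ is invertible if and only if $\lambda_{u,w}$ is invertible.*

*Proof.* Let $F_K$ be the free algebra functor on $K$-bimodules. The map $\Phi G\to\Phi FG$ induces a natural map
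$$\kappa_G:F_K\Phi G\to\Phi FG.$$
On the $m$-th summand, $\kappa_G$ is the $m$-fold structure map of $\Phi$, followed by $\Phi(G^{\otimes m})\to\Phi FG$.

Take $G=u_{01}$. Only the summands with $m\le1$ occur on either side, and they occupy different blocks. So $\kappa_G$ is invertible.

(a) The first claim follows from (F4), since $F$ is a left adjoint. By (F4) and the previous paragraph, the comparison map is $F_K(\mathrm{colim}\,E_{u_i})\to F_KE_u$. In block $(0,1)$ this is $\mathrm{colim}\,E_{u_i}\to E_u$. In the other blocks it is invertible.

(b) Take $S=\{0,1,2\}$, and pad the span with the objects $0$ and $2$. It becomes the span $Fu_{01}\leftarrow1\to Fw_{12}$ in $\mathrm{Alg}(\mathcal M_S)$. Its pushout is $FG$, where $G=u_{01}\sqcup w_{12}$.

The pulled-back span is $F_K\Phi u_{01}\leftarrow K\to F_K\Phi w_{12}$, and its pushout is $F_K\Phi G$. So the comparison map is $\kappa_G$. By (†), it is $\lambda_{u,w}$ in block $(0,2)$. In the other blocks it is invertible. ∎

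**Proof of necessity in Theorem A, in both settings.** Let $p$ be exponentiable. By Lemma 2.1, every comparison map is invertible. Lemma 2.2 gives (C0).

By Lemma 2.3(a), pullback along $p_{e,e'}$ preserves weakly contractible colimits. By (C0) it also preserves the initial object. So it preserves all colimits, which is (C1). Lemma 2.3(b) gives (C2). ∎

### 2.4 Sufficiency in the weak setting

Assume (C1) and (C2). By Lemmas 2.1 and 2.2, $p^*$ preserves coproducts. It remains to show that it preserves pushouts.

*Step 1: a fixed set of objects.* By (C1), $\Phi$ preserves colimits. Hence both sides of $\ell_{G,H}$ preserve colimits in each variable. Every object of $\mathcal M_S$ is a coproduct of matrices $u_{st}$. So (†) and (C2) show that $\ell$ is invertible.

Thus $\Phi$ is a colimit-preserving monoidal functor into $K$-bimodules. By (F3),
$$p^*:\mathrm{Alg}(\mathcal M_S)\to\mathrm{Alg}(\mathrm{Mat}_{S'})_{K/}$$
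is a left adjoint. By (F4), $\gamma$ is invertible for every span in $\mathrm{Alg}(\mathcal M_S)$.

*Step 2: an arbitrary span.* Let $C_1\leftarrow C_0\to C_2$ be a span in $\mathrm{Cat}(\mathcal V)_{/B}$. Choose sets $S_i$ with $\pi_0$-surjective maps $S_i\to\mathrm{ob}\,C_i$. Put
$$A_0=C_0|S_0,\qquad A_i=C_i|(S_0\sqcup S_i)\quad(i=1,2).$$
These form a span that maps to the given span by DK-equivalences. So its completion is the given span.

Pad it with $Z_i=\coprod_{S_i}\mathbb 1$. The result is a span in $\mathrm{Alg}(\mathcal M_S)$, where $S=S_0\sqcup S_1\sqcup S_2$. By Step 1, its comparison map is invertible. By Lemma 2.1, $p^*$ preserves the pushout of the given span. ∎

## 3. Exponentials of monads

Step 2 is not available in the strict setting. There we construct the right adjoint directly, in a form that also serves for Theorem D.

Let $\mathbb D$ be a pseudo double category, with loose composition $\otimes$ and loose units $I_X$. We suppress coherence isomorphisms. Let $\mathbb D_0$ be its category of objects and tight arrows, and $\mathbb D_1$ its category of loose arrows and cells. Assume that both have chosen pullbacks, preserved by source and target.

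A *monad* is a loose endo-arrow with a globular multiplication $m$ and unit $\iota$. A *morphism of monads* is a cell with equal tight sides that preserves $m$ and $\iota$. Pullbacks of monads are computed in $\mathbb D_1$.

Fix a morphism of monads $p:E\to B$. A *loose arrow over $B$* is a loose arrow $U:X\nrightarrow Y$ with a cell $U\to B$. Such arrows compose, using the multiplication of $B$. Put $\Phi U=U\times_BE$. The multiplication of $E$ gives cells
$$\lambda:\Phi U\otimes\Phi W\to\Phi(U\otimes W).$$
Together with the unit of $E$, these make $\Phi$ a lax double functor. Hence $K_X=\Phi I_X$ is a monad, $\Phi U$ is a $(K_X,K_Y)$-bimodule, and $\Phi A=p^*A$ for a monad $A$ over $B$.

Let $C$ be a monad. A *$C$-structure* on $U:X\nrightarrow Y$ is a triple $(\varphi,\theta,\psi)$. Here $\varphi:K_X\to C$ and $\psi:K_Y\to C$ are monad morphisms. The cell $\theta:\Phi U\to C$ has their underlying tight arrows as its sides, and it is equivariant for both actions. A $C$-structure can be pulled back along any cell over $B$.

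**Lemma 3.1.** *Suppose the following hold.*

(a) *For each monad $C$, the functor sending $X\to B_0$ to the set of monad morphisms $K_X\to C$ is represented by some $(O,\varepsilon)$. Moreover, the functor of $C$-structures on loose arrows over $B$ is represented by some $R:O\nrightarrow O$, with a universal structure of the form $(\varepsilon,\rho,\varepsilon)$.*

(b) *For $U:X\nrightarrow Y$ and $W:Y\nrightarrow Z$ over $B$, the fork*
$$\Phi U\otimes K_Y\otimes\Phi W\rightrightarrows\Phi U\otimes\Phi W\xrightarrow{\lambda}\Phi(U\otimes W)$$
*is a coequalizer in $\mathbb D_1$. The cell $\lambda\otimes K_Z$ is an epimorphism, and so is $M\otimes\lambda$ for every composable loose arrow $M$.*

*Then $p^*$ has a right adjoint.*

*Proof.* Take $C$-structures $(\varphi,\theta,\psi)$ on $U$ and $(\psi,\theta',\chi)$ on $W$. By equivariance, $m\circ(\theta\otimes\theta')$ coequalizes the pair in (b). So there is a unique cell $\theta*\theta'$ with
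$$(\theta*\theta')\circ\lambda=m\circ(\theta\otimes\theta').$$
It is equivariant, as one sees by precomposing with the epimorphisms $K_X\otimes\lambda$ and $\lambda\otimes K_Z$. Thus $(\varphi,\theta*\theta',\chi)$ is a $C$-structure on $U\otimes W$.

By uniqueness, $*$ commutes with pullback along cells. It is associative: after precomposition with the epimorphism $\lambda\circ(\Phi U\otimes\lambda)$, both bracketings become the triple product in $C$. The structures $(\varphi,\varphi,\varphi)$ on the arrows $I_X$ are units for $*$, again by equivariance.

By (a), $\rho*\rho$ and $\varepsilon$ are classified by globular cells $R\otimes R\to R$ and $I_O\to R$ over $B$. By the previous paragraph, these cells make $R$ a monad over $B$.

Let $A$ be a monad over $B$. Monad morphisms $A\to R$ over $B$ correspond to $C$-structures $(\varphi,\theta,\varphi)$ on $A$ such that
$$\theta\circ\Phi(m_A)=\theta*\theta,\qquad\theta\circ\Phi(\iota_A)=\varphi.$$
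Since $\lambda$ is epic, the first equation says that $\theta:\Phi A\to C$ preserves multiplication. The second determines $\varphi$ and implies that $\theta$ preserves the unit.

Conversely, let $\theta:\Phi A\to C$ be a monad morphism. Then $\varphi=\theta\circ\Phi(\iota_A)$ is a monad morphism. The cell $\theta$ is equivariant, because the actions on $\Phi A$ are induced by $\Phi(\iota_A)$. So morphisms $A\to R$ over $B$ correspond naturally to morphisms $p^*A\to C$. ∎

**Proof of sufficiency in Theorem A, strict setting.** Let $\mathbb D$ be the double category of sets, functions and $\mathcal V$-matrices. Its monads are the $\mathcal V$-categories. Assume (C1) and (C2).

For $f:X\to\mathrm{ob}\,B$, condition (C0) gives $K_X=\coprod_xE_{fx}$. So we take $O$ to be the set of pairs $(b,\varphi:E_b\to C)$. For two such pairs $(a,\varphi)$ and $(b,\psi)$, consider the presheaf on $\mathcal V_{/B(a,b)}$ given by
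$$u\longmapsto\{\text{bimodule maps }E_u\to C(\varphi-,\psi-)\}.$$
By (C1) it sends colimits to limits, so it is representable. The representing objects form the matrix $R$. This proves (a).

By (C1), each entry of the fork in (b) is a coproduct, indexed by $Y$, of the forks defining maps $\lambda_{u,w}$. These are coequalizers by (C2). Matrix multiplication preserves entrywise coequalizers, so (b) holds. ∎

## 4. Higher categories

We use the following standard properties. In the strict case they are elementary. For the weak case see [Re, GH, BS], and for $n=\omega$ see [Go, Lo].

* $\mathrm{Cat}_0$ consists of sets or spaces. Each $\mathrm{Cat}_n$ is presentable and cartesian closed. For $n\ge1$ we have $\mathrm{Cat}_n\simeq\mathrm{Cat}(\mathrm{Cat}_{n-1})$, where $\omega-1=\omega$. Under this equivalence $D_{i+1}=\Sigma D_i$.
* The walking cells are compact and generate $\mathrm{Cat}_n$ under colimits. In particular, filtered colimits commute with pullbacks.
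* For $k\le n$, the subcategory $\mathrm{Cat}_k\subseteq\mathrm{Cat}_n$ is coreflective, hence closed under colimits. Every $X\in\mathrm{Cat}_\omega$ is the colimit of its coreflections $X_{\le k}$, for finite $k$.
* For $B\in\mathrm{Cat}_0$, taking fibres gives $(\mathrm{Cat}_n)_{/B}\simeq\mathrm{Fun}(B,\mathrm{Cat}_n)$.

Condition (C0) is automatic here, because the initial object of a cartesian closed category is strict.

### 4.1 Proof of Theorem B

The implication 1 ⇒ 2 is clear.

**2 ⇒ 3.** For $k=0$, the span in condition 2 is $\Sigma D_{i-1}\leftarrow\mathbb 1\to\Sigma D_{j-1}$. By Lemmas 2.1 and 2.3(b), the maps $\lambda_{u,w}$ of $p$ are invertible for all cells $u$ and $w$.

For $k\ge1$, the span is $\Sigma$ applied to $D_{i-1}\leftarrow D_{k-1}\to D_{j-1}$. By Lemmas 2.1 and 2.3(a), every $p_{e,e'}$ again satisfies condition 2. Iterating gives condition 3.

**3 ⇒ 1.** Condition 3 passes from $p$ to each $p_{e,e'}$. It also passes to every pullback of $p$, because the maps $\lambda$ of a pullback are among those of $p$.

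First suppose that $B$ is a $k$-category with $k$ finite. We use induction on $k$, for all $n$ at once. If $k=0$, the slice is $\mathrm{Fun}(B,\mathrm{Cat}_n)$, in which products preserve colimits.

If $k\ge1$, the homs of $B$ are $(k-1)$-categories, so (C1) holds by induction. Both sides of $\lambda_{u,w}$ therefore preserve colimits in $u$ and in $w$. Since the cells generate under colimits, (C2) follows from condition 3. Theorem A now shows that $p$ is exponentiable. This settles all finite $n$.

Let $n=\omega$, and let $(X_i)$ be a diagram over an arbitrary $B$. Put $Y_k=\mathrm{colim}_i\,(X_i)_{\le k}$. This is a $k$-category over $B$, so the pullback of $p$ to $Y_k$ is exponentiable. Hence $p^*Y_k\simeq\mathrm{colim}_i\,p^*((X_i)_{\le k})$. Since $p^*$ preserves filtered colimits,
$$p^*\,\mathrm{colim}_iX_i\simeq\mathrm{colim}_k\,p^*Y_k\simeq\mathrm{colim}_i\,\mathrm{colim}_k\,p^*((X_i)_{\le k})\simeq\mathrm{colim}_i\,p^*X_i.\qquad∎$$

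**Remark 4.1.** Suppose that $u:U\to B(b,b)$ is constant at the identity of $b$. Then $E_u=U\times E_b(-,-)$ and $E_{u\cdot w}=U\times E_w$. So $\lambda_{u,w}$ is invertible, by the unit law for $\otimes_{E_b}$. The same holds if $w$ is constant at an identity.

### 4.2 Proof of Theorem C(1)

We give the proof in the weak setting. For the strict setting, replace invertible cells by identities throughout.

**Necessity.** Suppose every functor to $B$ is exponentiable. Given $u:U\to B(a,b)$, apply (C1) to $\Sigma U\to B$. This shows that $u$ is exponentiable. So the hypothesis passes to the homs of $B$, and it suffices to treat $k=1$.

Let $f:a\to b$ and $g:b\to c$ be 1-cells, and let $p:E=[1]\to B$ classify their composite. Then $E_{f\cdot g}(0,1)$ is nonempty. By (C2), there is $e\in E_b$ such that $E_f(0,e)$ and $E_g(e,1)$ are both nonempty. If $e$ lies over $0\in[1]$, then $f$ is invertible. If $e$ lies over $1$, then $g$ is invertible.

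**Sufficiency.** The stated condition on $B$ passes to all its iterated homs. We claim that $B(a,a)$ is a space whose points are invertible 1-cells.

An endomorphism is composable with itself, so it is invertible. Let $\alpha:f\to g$ be a 2-cell between endomorphisms of $a$. Whiskering $\alpha$ by the invertible cell $f^{-1}g$ gives a 2-cell $g\to gf^{-1}g$. This is composable with $\alpha$, so one of the two is invertible, and hence $\alpha$ is.

Thus all 1-cells of $B(a,a)$ are invertible. Each nonempty hom of $B(a,a)$ is therefore equivalent to an endomorphism category, to which the same argument applies. By induction, all cells of $B(a,a)$ of positive dimension are invertible. This proves the claim.

Now take any $p:E\to B$ and cells $u:D_i\to B(a,b)$ and $w:D_j\to B(b,c)$. One of these two homs contains an invertible 1-cell, say the first. By the claim, $u$ is constant at an invertible 1-cell. By completeness we may take that cell to be an identity. Remark 4.1 shows that $\lambda_{u,w}$ is invertible.

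The same argument applies to every iterated hom of $p$. So $p$ is exponentiable by Theorem B. ∎

### 4.3 Proof of Theorem C(2)

For a small category $J$ and a functor $P:J\to\mathrm{Cat}$, define a strict 2-category $E(P)$ by adjoining an object $e_0$ to $J$. Its new homs are
$$E(P)(e_0,e_0)=1,\qquad E(P)(e_0,j)=P(j),\qquad E(P)(j,e_0)=\varnothing.$$

Flagged $(\infty,n)$-categories are the same as Segal presheaves on $\Theta_n$ [AF2]. If one of them classified exponentiable functors, then exponentiable functors would glue along the Segal decomposition
$$B=\Sigma[2]\sqcup_{\mathbb 1}[1]\ \in\Theta_2 .$$
Here $B$ has objects $a,b,c$, with $B(a,b)=B(a,c)=[2]$ and $B(b,c)=1$. We show that gluing fails.

Let $J$ be the walking span. Let $P$ be the following diagram of intervals in $[2]$:
$$\{0<1\}\longleftarrow\{1\}\longrightarrow\{1<2\}.$$
The inclusions into $[2]$ define a functor $E(P)\to\Sigma[2]$ with fibre $J$ over $b$. Let $J^{\triangleright}\to[1]$ be obtained by adjoining a terminal object $e_2$ over $c$.

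Both functors are exponentiable. Indeed, their maps $\lambda$ are invertible by Remark 4.1. Each of their hom-functors either has codomain $1$ or $\varnothing$, or is the inclusion of an interval in $[2]$. An interval inclusion satisfies Theorem B(3), since it is fully faithful and its maps $\lambda$ are identities.

Suppose an exponentiable functor $E\to B$ restricts to these two functors. Let $w$ be the unique object of $B(b,c)$. Condition (C2) for $u=\mathrm{id}_{[2]}$ gives
$$E(e_0,e_2)\simeq\mathrm{colim}_JP=[2]$$
over $B(a,c)=[2]$.

Now let $u$ be the long edge $\{0<2\}\subset[2]$. By the formula just obtained, the target of $\lambda_{u,w}$ is $\{0<2\}$. Its source is the colimit of
$$\{0\}\longleftarrow\varnothing\longrightarrow\{2\},$$
which is discrete. This contradicts (C2). ∎

The example also shows that (C2) cannot be tested only on the identity maps of $B(a,b)$ and $B(b,c)$.

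### 4.4 Proof of Theorem C(3)

Let $J$ and all the categories $P(j)$ be finite. Adjoin to $E(P)$ an object $e_2$, with hom $1$ from every object to $e_2$ and hom $\varnothing$ from $e_2$ to every other object. Map the resulting finite 2-category to $[2]$ by $e_0\mapsto0$, $J\mapsto1$ and $e_2\mapsto2$.

Condition (C1) holds because the homs of $[2]$ are $1$ or $\varnothing$. By Remark 4.1, the only nontrivial instance of (C2) is the projection
$$U\times W\times\mathrm{colim}\,P\to U\times W.$$
So the 2-functor is exponentiable if and only if $\mathrm{colim}\,P\cong1$ in $\mathrm{Cat}$.

Take a finite presentation of a group $G$. By adding generators, convert it effectively into a monoid presentation whose relations have the form $xy=z$, where $x,y,z$ are generators or $1$. This presentation defines a finite 2-dimensional simplicial set $X$ with one vertex and with fundamental category $G$.

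Let $J$ be the finite category of simplices $\Delta^k\to X$ with $k\le2$, and let $P$ send such a simplex to $[k]$. The fundamental category functor preserves colimits, so $\mathrm{colim}\,P=G$. Hence the 2-functor is exponentiable exactly when $G$ is trivial. This is undecidable by the Adian–Rabin theorem [Ra]. ∎

## 5. Generalized multicategories

We now prove Theorem D. Recall that $(T,\mu,\eta)$ is *cartesian* if $T$ preserves pullbacks and the naturality squares of $\mu$ and $\eta$ are pullbacks.

Let $\mathbb D$ be the double category of $T$-spans. A loose arrow $U:X\nrightarrow Y$ is a span $TX\leftarrow U\to Y$, and cells are maps of such spans. Composition is $U\otimes W=TU\times_{TY}W$, with source map defined using $\mu$. The unit $I_X$ is $TX\xleftarrow{\eta}X=X$. Monads in $\mathbb D$ and their morphisms are $T$-categories and $T$-functors.

Call a span *unary* if its source map factors through $\eta$. We use four properties.

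* **(T1)** Pullbacks of spans are computed componentwise, and $\otimes$ preserves them. This holds because $T$ preserves pullbacks.
* **(T2)** $U\otimes-$ preserves coequalizers, because it is a pullback functor.
* **(T3)** If $W$ is unary, then $U\otimes W\cong U\times_YW$, because $\eta$ is cartesian. So $-\otimes W$ preserves coequalizers.
* **(T4)** A span with a cell to some $I_X$ is unary, again because $\eta$ is cartesian. In particular every $K_X$ is unary, including $K=K_{B_0}$.

We do not assume that $T$ preserves any colimits.

### 5.1 Sufficiency

Assume that $(*)$ is a coequalizer. We check the hypotheses of Lemma 3.1.

**Hypothesis (b).** By (T1), the fork for $U$ and $W$ is the pullback of $(*)$ along $U\otimes W\to B\otimes B$. So it is a coequalizer in $\mathcal X$, and hence in $\mathbb D_1$. The two epimorphism conditions follow from (T2)–(T4).

**Hypothesis (a).** Since $\mathcal X$ is locally cartesian closed, each presheaf $U\mapsto\mathcal X(U\times_PZ,Q)$ on a slice $\mathcal X_{/P}$ is representable. So is every finite limit of such presheaves.

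A $T$-functor $K_X\to C$ consists of maps
$$X\times_{B_0}E_0\to C_0,\qquad X\times_{B_0}K_1\to C_1$$
preserving source, target, identities and composition. By (T1), these conditions are equations between maps out of $X\times_{B_0}Z$, where $Z$ is $K_1$, $E_0$ or $K\otimes K$. The equations are natural in $X$. This gives the representing object $O$.

Put $P=(TO\times O)\times_{TB_0\times B_0}B_1$, regarded as a span $O\nrightarrow O$ over $B$. For a span $U$ over $B$, choosing $\varphi$ and $\psi$ amounts to choosing a cell $U\to P$ over $B$.

The remaining datum $\theta$ is a map $U\times_{B_1}E_1\to C_1$. It must satisfy two boundary equations and two equivariance equations. By (T1), these are equations between maps out of $U\times_{B_1}Z$, where $Z$ is $E_1$, $K\otimes E$ or $E\otimes K$. They are unchanged if $U$ is regarded as a span $O\nrightarrow O$ through $P$, and they are natural in $U\in\mathcal X_{/P}$. So their solutions are represented by an object $R\to P$. This is the required span. ∎

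### 5.2 Necessity

**Collages.** Let $A$ be a $T$-category, $H$ a unary $T$-category, and $N$ an $(A,H)$-bimodule. Let $\mathrm{Coll}(N)$ have object of objects $A_0+H_0$ and object of arrows $A_1+N+H_1$.

The arrows in $A_1+N$ have source in $TA_0$. Since $T$ preserves pullbacks, they can be preceded only by arrows of $A$. By (T3), the arrows in $H_1$ can be preceded only by single arrows of $N+H_1$. So the object of composable pairs is
$$(A\otimes A)+(A\otimes N)+(N\otimes H)+(H\otimes H).$$
The two multiplications and the two actions define a composition.

The object of composable triples splits in the same way, into summands of types $AAA$, $AAN$, $ANH$, $NHH$ and $HHH$. The monad and bimodule axioms therefore make $\mathrm{Coll}(N)$ a $T$-category. A $T$-functor $\mathrm{Coll}(N)\to C$ consists of $T$-functors $A\to C$ and $H\to C$ together with an equivariant cell $N\to C$.

**Lemma 5.1.** *Let $H^0,H^1,H^2$ be unary $T$-categories with objects of objects $X_0,X_1,X_2$. Let $P$ be an $(H^0,H^1)$-bimodule and $Q$ an $(H^1,H^2)$-bimodule. Then the pushout*
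$$\mathrm{Coll}(P)\sqcup_{H^1}\mathrm{Coll}(Q)$$
*exists, and its object of objects is $X_0+X_1+X_2$. Its arrows with source in $TX_0$ and target in $X_2$ form the coequalizer $P\otimes_{H^1}Q$ of $P\otimes H^1\otimes Q\rightrightarrows P\otimes Q$.*

*Proof.* Put $A=\mathrm{Coll}(P)$. Let $N=P+H^1$ be the span of arrows of $A$ with target in $X_1$. It is an $(A,H^1)$-bimodule. By (T2) and (T3), the coequalizer $N\otimes_{H^1}Q$ is an $(A,H^2)$-bimodule. We claim that its collage is the pushout.

Fix $T$-functors $\varphi:A\to C$ and $\psi:H^2\to C$. An equivariant cell $N\otimes_{H^1}Q\to C$ restricts, along the unit cell $I_{X_1}\to N$, to an equivariant cell $Q\to C$. Conversely, an equivariant cell $\theta:Q\to C$ gives
$$m\circ(\varphi|_N\otimes\theta):N\otimes Q\to C,$$
which descends to an equivariant cell on the coequalizer.

These constructions are mutually inverse. One composite is the identity by the unit law of $C$. The other is the identity by $A$-equivariance, since every arrow of $N$ is the composite of itself with an identity of $H^1$. The description of functors out of a collage now proves the claim.

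Since $T$ preserves pullbacks and $\mu$ is cartesian, restricting the source of a composite span to $TX_0$ amounts to restricting its first factor. The restriction of $N$ is $P$, because $H^1$ is unary and $X_0$ and $X_1$ are disjoint. Pullback preserves coequalizers, so $N\otimes_{H^1}Q$ restricts to $P\otimes_{H^1}Q$. ∎

Now let $p$ be exponentiable. Apply Lemma 5.1 with $H^i=I_{B_0}$ and $P=Q=B$. The pushout maps canonically to $B$. Its arrows from the first copy of $B_0$ to the third form $B\otimes B$.

Pulling the span back along $p$ gives the span of Lemma 5.1 with $H^i=K$ and $P=Q=E$. Since $p^*$ preserves the pushout, the comparison map is invertible. On arrows from the first copy to the third, it is the canonical map
$$E\otimes_KE\to(B\otimes B)\times_{B_1}E_1.$$
Hence $(*)$ is a coequalizer. This proves Theorem D. ∎

### 5.3 Examples

Let $\mathcal X$ be the topos of graphs and $T$ the free category monad. Then $T$-categories are virtual double categories, and $(*)$ is checked separately on vertices and edges.

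* On vertices, it says that the functor on tight categories is a Conduché functor.
* On edges, it says that every two-layer decomposition of a cell $p(\alpha)$ lifts to a decomposition of $\alpha$. The lift is unique up to sliding rows of unary cells that lie over identities.

This is the criterion of [TC] for virtual double functors. For terminal $B$, it is their characterization of exponentiable virtual double categories by decomposability of cells.

The free monoid monad gives Pisani's theorem and its relative form. The free strict $\omega$-category monad on globular sets gives a characterization for globular multicategories. Polynomial monads with infinite arities are covered as well.
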